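\documentclass[fontsize=11pt,paper=a4,fleqn,numbers=noenddot]{scrartcl}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\setkomafont{sectioning}{\normalcolor\bfseries}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hilb}{\mathscr{H}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\uppar}[1]{^{(#1)}}

\title{Particle creation by moving point sources in three dimensions: a short proof of self-adjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lampart's theorem on nonrelativistic particles in three dimensions that create and annihilate nonrelativistic bosons on contact: the Hamiltonian defined by interior-boundary conditions is self-adjoint and bounded from below. The main observation is that, in momentum space, the off-diagonal terms of fourth order in the coupling are controlled pointwise by those of second order. These in turn are bounded by the inequalities of Hilbert and Hardy. The proof covers any number of particles of any mass, and includes the local boundary values with their logarithmic term.
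\end{abstract}

\section{Introduction}

In this article we revisit the model of~\cite{La19}, in which $M$ nonrelativistic particles in $\R^3$ (the $x$-particles) emit and absorb nonrelativistic bosons at their own positions. The formal coupling of a particle at $x$ is $a(\delta_x)+a^*(\delta_x)$. This has the ultraviolet behaviour of the Bogoliubov--Fr\"ohlich model of an impurity in a Bose--Einstein condensate, whose energy contains both a linear and a logarithmic divergence~\cite{Gr15,La20}. Lampart proved that a self-adjoint, semibounded Hamiltonian can nevertheless be written down without a cutoff, on a domain described by interior-boundary conditions. Our aim is a simpler proof of this theorem.

Interior-boundary conditions were put forward by Teufel and Tumulka~\cite{TeTu16}, with a precursor in work of Thomas~\cite{Th84}. They were implemented for fixed sources in~\cite{LSTT18}, and for moving sources with weaker singularities in~\cite{LaSch19}. For moving point sources in three dimensions, the difficulty is to define an operator $S$ of fourth order in the coupling and to control it as the number of bosons grows. In~\cite{La19} this is done by a many-body Schur test, adapted from Moser and Seiringer~\cite{MoSe17}, which is applied to each type of term in turn. The accounts~\cite{La20,HiLa24} recast the construction as a renormalisation, and refer to~\cite{La19,La23} for these estimates. The method of~\cite{La23} treats general subcritical singularities, for one particle at fixed total momentum, through bounds on classes of many-boson kernels and their products. A construction for one particle on the torus is given in~\cite{LaTr24}.

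Here we never estimate the norm of a kernel with more than one creation and one annihilation operator. A pointwise inequality (Lemma~\ref{lem:R}) bounds all off-diagonal terms of $S$ at once by a product of two operators of second order, and each of these is bounded in a few lines. What remains of $S$ is a Fourier multiplier and a bounded operator. The logarithmic coefficient comes from one elementary integral, for all particle numbers simultaneously.

The operators in the theorem, the resolvent expansion in Section~\ref{sect:K} and the concluding argument in Section~\ref{sect:proof} are those of~\cite{La19}, which builds on~\cite{LaSch19}. Normal ordering by the pull-through formula is used as in~\cite{La23,HiLa24}, and Lemma~\ref{lem:a} appears in~\cite{La23}. The positivity of the kernels was exploited for a different purpose in~\cite{La21}. Our contribution is the treatment of the off-diagonal terms in Lemmas~\ref{lem:Q}, \ref{lem:R} and~\ref{lem:Sod}, and the resulting direct evaluation of the boundary values. No result of the papers above is assumed.

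\section{Overview and Results}

Fix the number $M\geq1$ and the mass $m>0$ of the $x$-particles. Let $\hilb=L^2(\R^{3M})\otimes\Gamma(L^2(\R^3))$, with $n$-boson sector $\hilb\uppar{n}$ and number operator $N$. The free Hamiltonian is
\begin{equation*}
 L=-\frac1{2m}\sum_{\mu=1}^M\Delta_{x_\mu}+\Omega,\qquad \Omega=\ud\Gamma(1-\Delta).
\end{equation*}
Put $\zeta=(L+1)^{1/2}$. For $s\geq0$ let $\hilb_s=D(\zeta^s)$, and let $\hilb_{-s}$ be its dual. Thus $D(L)=\hilb_2$, and each sector of $\hilb_s$ is the bosonic subspace of $H^s(\R^{3(M+n)})$. Negative powers of $L$ and $\Omega$ will only act on sectors with $n\geq1$, where $L\geq\Omega\geq N\geq1$. We abbreviate $a=\sum_\mu a(\delta_{x_\mu})$ and
\begin{equation*}
 \beta=\frac1{2m+1},\qquad \rho=1-\beta,\qquad
 \gamma_m=\Big(\frac{\rho}{2\pi}\Big)^3\Big(\sqrt{1-\beta^2}-\frac{\arcsin\beta}{\beta}\Big).
\end{equation*}
Since $\arcsin\beta=\arctan\big(1/(2\sqrt{m(m+1)})\big)$, this is the constant $\gamma_m$ of~\cite{La19}.

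For $\phi\in\hilb\uppar{n+1}$ and almost every $y\in\R^3$, we can evaluate at a displacement $y$ from the $x$-particles:
\begin{equation*}
 (a^y\phi)(X,Y)=\sqrt{n+1}\sum_{\mu=1}^M\phi(X,Y,x_\mu+y),\qquad X=(x_1,\dots,x_M),\quad Y\in\R^{3n}.
\end{equation*}
For all $\phi$ considered below, $a^y\phi$ has a version that is continuous in $y\neq0$ with values in $\hilb_{-1}$. The local boundary values of~\cite{La19} are the following limits in $\hilb_{-1}$:
\begin{align*}
 B\phi&=-\frac{4\pi}{\rho}\lim_{y\to0}|y|\,a^y\phi,\\
 A\phi&=\lim_{r\to0}\bigg(\frac1{4\pi}\int_{S^2}a^{r\omega}\phi\,\ud\omega+\frac{\rho}{4\pi r}B\phi\bigg),\\
 A_T\phi&=\lim_{r\to0}\bigg(\frac1{4\pi}\int_{S^2}a^{r\omega}\phi\,\ud\omega+\Big(\frac{\rho}{4\pi r}+\gamma_m\log r\Big)B\phi\bigg).
\end{align*}
On $D(L)$ we will find $B=0$ and $A=A_T=a$.

Let $G=-L^{-1}a^*$. Proposition~\ref{prop:T} shows that $T=AG$ exists on $\hilb$, and that $K=L+T$ is self-adjoint on $D(L)$ and bounded from below. Fix $c_0>-\min\sigma(K)$ and set
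\begin{equation*}
 G_T=-(K+c_0)^{-1}a^*.
\end{equation*}
Proposition~\ref{prop:S} shows that $S=A_TG_T-T$ exists on $\hilb$, and is a symmetric operator on $\hilb_\eps$ for every $\eps>0$. Finally, let $\mathscr C^n$ be the set of configurations in which one of the $n$ bosons meets an $x$-particle. Let $K_0$ be the restriction of $K$ to those $\chi\in D(L)$ with $\chi\uppar{n}\in H^2_0(\R^{3(M+n)}\setminus\mathscr C^n)$ for all $n$.

\begin{thm}[{\cite[Thm.~1]{La19}}]\label{thm:sa}
On the domain
\begin{equation*}
 D(H)=\{\psi\in D(N)\mid \psi-G_T\psi\in D(L)\}
\end{equation*}
we have the equality
\begin{equation*}
 H:=K_0^*+(A_T-T)=(1-G_T)^*(K+c_0)(1-G_T)+S-c_0,
\end{equation*}
and this operator is self-adjoint and bounded from below. For $\psi\in D(H)$ and $n\geq0$, with $\psi\uppar{-1}=0$,
\begin{equation}\label{eq:H}
 (H\psi)\uppar{n}=L\psi\uppar{n}+a^*\psi\uppar{n-1}+A_T\psi\uppar{n+1}\qquad\text{in }H^{-2}(\R^{3(M+n)}).
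\end{equation}
\end{thm}

In~\cite{La19} the domain condition is written sector by sector, as $\psi\uppar{n+1}-G_T\psi\uppar{n}\in H^2$. The square-summability over $n$ that membership in $D(L)$ requires is implicit there, and is used in the proof. We will see that $BG_T=M$, so $D(H)$ is the subspace of $D(L)\oplus G_T\hilb$ on which the interior-boundary condition $B\psi=M\psi$ holds.

Section~\ref{sect:dom} treats the operators of first and second order in the coupling. Section~\ref{sect:A} reduces the fourth order to these, using an integral that is evaluated in the appendix. The theorem is deduced in Section~\ref{sect:proof}. The symbols $\lesssim$, $\simeq$ and $\mathcal O$ refer to constants that depend only on $m$, $M$, $c_0$ and the exponents $s,\eps$. In particular, they do not depend on $n$.

\section{The domain}\label{sect:dom}

We work in the momentum representation. When the $\mu$-th particle emits a boson of momentum $k$, the point $\xi=(p_1,\dots,p_M;k_1,\dots,k_n)$ becomes
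\begin{equation*}
 \xi_{\mu k}=(p_1,\dots,p_\mu-k,\dots,p_M;k_1,\dots,k_n,k).
\end{equation*}
For a multiplier $F$, symmetric in the bosons, set $F_{\mu k}(\xi)=F(\xi_{\mu k})$. We write $F_{\lambda q,\mu k}$ for two emissions, whose order does not matter. Since $(p-k)^2+k^2\simeq p^2+k^2$,
\begin{equation}\label{eq:L}
 L_{\mu k}=\frac{k^2}\rho-\frac{p_\mu\cdot k}{m}+\zeta^2\simeq\zeta^2+k^2,\qquad
 L_{\lambda q,\mu k}\simeq\zeta^2+q^2+k^2.
\end{equation}
Let $b_\mu(k)=(2\pi)^{-3/2}\ue^{\ui k\cdot x_\mu}a_k$, that is, $(b_\mu(k)\psi)(\xi)=(2\pi)^{-3/2}\sqrt{n+1}\,\psi(\xi_{\mu k})$. Then $a^y=\sum_\mu\int\ue^{\ui k\cdot y}b_\mu(k)\,\ud k$ and $a=a^0$. We have the usual rules
\begin{gather*}
 b_\mu(k)F=F_{\mu k}b_\mu(k),\qquad Fb^*_\mu(k)=b^*_\mu(k)F_{\mu k},\\
 [b_\nu(q),b^*_\mu(k)]=(2\pi)^{-3}\delta(k-q)\ue^{\ui k\cdot(x_\nu-x_\mu)},
\end{gather*}
and the identity
\begin{equation}\label{eq:Omega}
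 \int(1+k^2)\norm{b_\mu(k)\psi}^2\,\ud k=(2\pi)^{-3}\norm{\Omega^{1/2}\psi}^2.
\end{equation}
For a family $f=(f_{\mu k})$ of multipliers let $a^*[f]=\sum_\mu\int b_\mu^*(k)f_{\mu k}\,\ud k$, so that $Fa^*=a^*[F]$. Normal ordering gives
\begin{equation}\label{eq:Wick}
 a^ya^*[f]=\frac1{(2\pi)^3}\sum_\mu\int\ue^{\ui k\cdot y}f_{\mu k}\,\ud k+O^y[f],
\end{equation}
with the off-diagonal part
\begin{equation*}
 O^y[f]=\sum_{\mu,\nu}\iint\ue^{\ui q\cdot y}b_\mu^*(k)b_\nu(q)f_{\mu k}\,\ud k\,\ud q
 +\frac1{(2\pi)^3}\sum_{\mu\neq\nu}\int\ue^{\ui k\cdot y}\ue^{\ui k\cdot(x_\nu-x_\mu)}f_{\mu k}\,\ud k.
\end{equation*}
On each sector, \eqref{eq:Wick} merely sorts finitely many terms. In the first, diagonal, term the new boson is reabsorbed by its emitter. This term is a multiplier, and we read it as the Fourier transform of an $L^2$-function of $k$ at fixed $\xi$. All off-diagonal integrals will converge absolutely.

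The operators $b_\mu(k)$, $b_\mu^*(k)$ and the translations $\ue^{\ui k\cdot x_\mu}$ have non-negative kernels (we allow kernels to contain $\delta$-functions). We write $X\prec Y$ if $Y$ has a non-negative kernel and $|\text{kernel of }X|\lesssim\text{kernel of }Y$. This relation is compatible with sums and products. It implies $|X\psi|\lesssim Y|\psi|$ pointwise, so any bound $Y:\hilb_s\to\hilb_{s'}$ passes to $X$. Adjoints of operators with non-negative kernel can be computed formally, by Tonelli's theorem. We also use the following form of dominated convergence, applied first at fixed $\xi$ and then to the norm.
\begin{itemize}
\item[(C)] Let $Y:\hilb_s\to\hilb_{s'}$ be bounded, with non-negative kernel. If $X^y$ arises by inserting signs and a phase $\ue^{\ui k\cdot y}$ into the integrals defining $Y$, then $y\mapsto X^y\psi\in\hilb_{s'}$ is continuous on $\R^3$ for all $\psi\in\hilb_s$.
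\end{itemize}

\subsection{Properties of $G$}

\begin{lem}\label{lem:a}
For $s>3/4$ the operator $a\Omega^{-s}$ is bounded on $\hilb$.
\end{lem}
\begin{proof}
We have $b_\mu(k)\Omega^{-s}=(\Omega+1+k^2)^{1/2-s}b_\mu(k)\Omega^{-1/2}$. By the Cauchy--Schwarz inequality and~\eqref{eq:Omega},
\begin{equation*}
 \norm{a\Omega^{-s}\psi}\leq\sum_\mu\int(1+k^2)^{1/2-s}\norm{b_\mu(k)\Omega^{-1/2}\psi}\,\ud k
 \lesssim\norm{(1+k^2)^{-s}}_{L^2}\norm{\psi}.\qedhere
\end{equation*}
\end{proof}

Taking adjoints, we see that $G:\hilb\to\hilb_s$ is bounded for $s<1/2$. Moreover, $a:D(L)\to\hilb$ is bounded. By~(C), $a^y\phi\to a\phi$ as $y\to0$ for $\phi\in D(L)$, so $B=0$ and $A=A_T=a$ on $D(L)$.

\subsection{Singular boundary values}

The off-diagonal part of $aL^{-1}a^*$ is $O:=O^0[L^{-1}]=O_1+O_2$, where
\begin{align*}
 O_1&=\sum_{\mu,\nu}\iint b_\mu^*(k)L^{-1}_{\mu k,\nu q}b_\nu(q)\,\ud k\,\ud q,\\
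 O_2&=\frac1{(2\pi)^3}\sum_{\mu\neq\nu}\int\ue^{\ui k\cdot x_\nu}(L+1+k^2)^{-1}\ue^{-\ui k\cdot x_\mu}\,\ud k.
\end{align*}
Both have symmetric, non-negative kernels. Replacing $L+1+k^2$ by $k^2$ gives
\begin{equation*}
 O_2\prec V:=\sum_{\mu\neq\nu}\frac1{4\pi|x_\mu-x_\nu|},\qquad\text{hence}\qquad O\prec Q:=O_1+V.
\end{equation*}

\begin{lem}\label{lem:Q}
The operator $Q:\hilb_1\to\hilb$ is bounded.
\end{lem}
\begin{proof}
For $V$ this is Hardy's inequality $\norm{|x|^{-1}u}\leq2\norm{\nabla u}$ on $\R^3$. For $O_1$, note that $L_{\mu k,\nu q}$ exceeds both $\Omega_{\mu k}$ and $k^2+q^2$. Hence $L_{\mu k,\nu q}^{-1}\lesssim\Omega_{\mu k}^{-1/2}(|k|+|q|)^{-1}$, and for $\phi,\psi\geq0$
\begin{equation*}
 \langle\phi,O_1\psi\rangle\lesssim\sum_{\mu,\nu}\iint\frac{\norm{b_\mu(k)\Omega^{-1/2}\phi}\,\norm{b_\nu(q)\psi}}{|k|+|q|}\,\ud k\,\ud q
 =\iint_{\R_+^2}\frac{u(r)v(r')}{r+r'}\,\ud r\,\ud r',
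\end{equation*}
where
\begin{equation*}
 u(r)=r^2\sum_\mu\int_{S^2}\norm{b_\mu(r\omega)\Omega^{-1/2}\phi}\,\ud\omega,\qquad
 v(r)=r^2\sum_\nu\int_{S^2}\norm{b_\nu(r\omega)\psi}\,\ud\omega.
\end{equation*}
Hilbert's inequality~\cite[Thm.~316]{HLP} bounds the integral over $\R_+^2$ by $\pi\norm{u}_{L^2(\R_+)}\norm{v}_{L^2(\R_+)}$. By the Cauchy--Schwarz inequality and~\eqref{eq:Omega}, $\norm{u}\lesssim\norm{\phi}$ and $\norm{v}\lesssim\norm{\Omega^{1/2}\psi}$.
\end{proof}

Define the multipliers
\begin{equation*}
 w_\mu=\zeta^2-\frac{\beta}{2m}p_\mu^2\simeq\zeta^2,\qquad T_\ud=\frac{\rho}{4\pi}\sum_\mu\sqrt{\rho w_\mu}.
\end{equation*}

\begin{prop}\label{prop:T}
The operator $T=T_\ud-O$ is symmetric on $\hilb_1$, and bounded from $\hilb_1$ to $\hilb$ and from $\hilb$ to $\hilb_{-1}$. For $\psi\in\hilb$ we have, in $\hilb_{-1}$ as $y\to0$,
\begin{equation}\label{eq:G}
 a^yG\psi=-\frac{\rho}{4\pi|y|}\Big(M+\ui\beta\sum_\mu p_\mu\cdot y\Big)\psi+T\psi+o(1).
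\end{equation}
In particular, $BG=M$ and $AG=T$.
\end{prop}
\begin{proof}
The first sentence follows from $T_\ud\lesssim\zeta$, Lemma~\ref{lem:Q} and duality. Completing the square in~\eqref{eq:L} gives $L_{\mu k}=(k-\beta p_\mu)^2/\rho+w_\mu$. The diagonal term in~\eqref{eq:Wick} is therefore a Yukawa potential:
\begin{equation*}
 a^yG=-\frac{\rho}{4\pi|y|}\sum_\mu\ue^{-z_\mu}-O^y[L^{-1}],\qquad z_\mu=|y|\sqrt{\rho w_\mu}-\ui\beta p_\mu\cdot y.
\end{equation*}
As $\operatorname{Re}z_\mu\geq0$, the multiplier $|y|^{-1}(\ue^{-z_\mu}-1+z_\mu)$ is $\mathcal O(\zeta)$ uniformly in $y$, and it tends to zero pointwise. By~(C), $O^y[L^{-1}]\psi\to O\psi$ in $\hilb_{-1}$. This proves~\eqref{eq:G}. The term containing $p_\mu\cdot y$ is bounded in $\hilb_{-1}$ and has spherical mean zero, so it contributes to neither $B$ nor $A$.
\end{proof}

\subsection{The operator $K$ and the map $G_T$}\label{sect:K}

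By the Kato--Rellich theorem~\cite[Thm.~X.12]{RS2}, a symmetric perturbation with relative bound less than one preserves self-adjointness and semiboundedness. So $K=L+T$ is self-adjoint on $D(L)$ and bounded from below. The operator $K+c_0$ is an isomorphism from $\hilb_2$ to $\hilb$. By duality and interpolation, it is also one from $\hilb$ to $\hilb_{-2}$ and from $\hilb_1$ to $\hilb_{-1}$. Consequently
\begin{equation*}
 Z=(T+c_0)(K+c_0)^{-1}(T+c_0)-c_0
\end{equation*}
is bounded and symmetric on $\hilb$. Two applications of the resolvent identity give
\begin{equation}\label{eq:GT}
 G_T=G-L^{-1}TG+L^{-1}ZG.
\end{equation}

\begin{prop}\label{prop:GT}
For $s<1/2$ the operator $G_T:\hilb\to\hilb_s$ is bounded. The operator $1-G_T$ has a bounded inverse on $\hilb$, and $D(H)=(1-G_T)^{-1}D(L)$.
\end{prop}
\begin{proof}
The last two terms in~\eqref{eq:GT} map $\hilb$ to $\hilb_1$, so $G_T$ inherits the bound for $G$. In particular $N^{1/8}G_T$ is bounded. As $G_T$ raises the boson number by one, $\norm{G_T^j}\leq C^j(j!)^{-1/8}$. Hence $\sum_jG_T^j$ converges and inverts $1-G_T$. This inverse preserves $D(N)$, because $NG_T^j=G_T^j(N+j)$. Since $D(L)\subset D(N)$, the last claim follows.
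\end{proof}

\section{Extension of the annihilation operator}\label{sect:A}

We now determine the boundary values of $G_T\psi$.

\begin{prop}\label{prop:S}
There is an operator $S$ which, for every $\eps>0$, is symmetric on $\hilb_\eps$ and bounded from $\hilb_\eps$ to $\hilb$ and from $\hilb$ to $\hilb_{-\eps}$, such that for $\psi\in\hilb$
\begin{equation*}
 a^y(G_T-G)\psi=-M\gamma_m\log|y|\,\psi+S\psi+o(1)
\end{equation*}
in $\hilb_{-1}$ as $y\to0$. In particular, $BG_T=M$ and $A_TG_T=T+S$.
\end{prop}

The only term of~\eqref{eq:GT} that needs attention is $-L^{-1}TG=L^{-1}TL^{-1}a^*$. Set $t=t^+-t^-$, where
\begin{equation*}
 t^+_{\mu k}=\frac{(T_\ud)_{\mu k}}{L_{\mu k}},\qquad
 t^-_{\mu k}=\frac1{(2\pi)^3}\sum_\lambda\int\frac{\ud q}{L_{\lambda q}L_{\lambda q,\mu k}}.
\end{equation*}
By~\eqref{eq:L} we have $0\leq t^\pm_{\mu k}\lesssim\zeta^{-1}$. The next lemma is the main step. It uses only that the energy of an intermediate state controls both the energy of the initial state and the field energy of the final state.

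\begin{lem}\label{lem:R}
We have $TL^{-1}a^*=a^*[t]-R$, where $R$ has a non-negative kernel and, for $0<\eps\leq1$,
\begin{equation}\label{eq:R}
 R\prec\Omega^{-(1+\eps)/2}\,a^*\,Q\,\zeta^{\eps-1}.
\end{equation}
\end{lem}
\begin{proof}
Clearly $T_\ud L^{-1}a^*=a^*[t^+]$. Next, write $O_1=\sum_\mu\int b_\mu^*(k)\,aL_{\mu k}^{-1}\,\ud k$. For fixed $\mu$ and $k$, formula~\eqref{eq:Wick} gives
\begin{equation*}
 aL_{\mu k}^{-1}L^{-1}a^*=t^-_{\mu k}+O^0[f^{\mu k}],\qquad f^{\mu k}_{\lambda q}=\frac1{L_{\lambda q}L_{\lambda q,\mu k}}.
\end{equation*}
The asserted identity therefore holds with
\begin{equation}\label{eq:Rdef}
 R=\sum_\mu\int b_\mu^*(k)\,O^0[f^{\mu k}]\,\ud k+O_2L^{-1}a^*.
\end{equation}
These rearrangements are legitimate on any $\psi\in\hilb$, because $OL^{-1}a^*|\psi|\in\hilb_{-1}$ is finite almost everywhere.

Let $\alpha=(1+\eps)/2$. From $L\geq\Omega$ and~\eqref{eq:L} we obtain
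\begin{equation*}
 f^{\mu k}_{\lambda q}\lesssim\Omega_{\lambda q,\mu k}^{-\alpha}\,L_{\lambda q}^{-1}\,\zeta^{\eps-1},\qquad
 L_{\mu k}^{-1}\lesssim\Omega_{\mu k}^{-\alpha}\,\zeta^{\eps-1}.
\end{equation*}
Insert the first bound into $O^0[f^{\mu k}]$ and move the factor $\Omega_{\lambda q,\mu k}^{-\alpha}$ to the left. In the first sum defining $O^0$, it passes the annihilation operator because $b_\nu(q')g(\Omega)\prec g(\Omega)b_\nu(q')$ for decreasing $g\geq0$. It then passes $b_\lambda^*(q)$ and becomes $\Omega_{\mu k}^{-\alpha}$. In the second sum, it commutes with the translations and is at most $\Omega_{\mu k}^{-\alpha}$. Thus
\begin{equation*}
 O^0[f^{\mu k}]\prec\Omega_{\mu k}^{-\alpha}\,O\,\zeta^{\eps-1},
\end{equation*}
and the first term of~\eqref{eq:Rdef} is $\prec\Omega^{-\alpha}a^*O\zeta^{\eps-1}$. For the other term we use the second bound and the fact that $V$ commutes with $\Omega$ and $a^*$:
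\begin{equation*}
 O_2L^{-1}a^*\prec V\,\Omega^{-\alpha}a^*\zeta^{\eps-1}=\Omega^{-\alpha}a^*\,V\zeta^{\eps-1}.
\end{equation*}
Since $O\prec Q$ and $V\prec Q$, this proves~\eqref{eq:R}.
\end{proof}

Applying~\eqref{eq:Wick} once more, we find $-a^yL^{-1}TG=S_\ud^y+S_\od^y$ with
\begin{equation*}
 S_\ud^y=\frac1{(2\pi)^3}\sum_\mu\int\ue^{\ui k\cdot y}\frac{t_{\mu k}}{L_{\mu k}}\,\ud k,\qquad
 S_\od^y=O^y[t/L]-a^yL^{-1}R.
\end{equation*}

\begin{lem}\label{lem:Sod}
Let $0<\eps\leq1$. The operator $S_\od^0$ is symmetric on $\hilb_\eps$ and bounded from $\hilb_\eps$ to $\hilb$. For $\psi\in\hilb$, the map $y\mapsto S_\od^y\psi\in\hilb_{-\eps}$ is continuous on $\R^3$.
\end{lem}
\begin{proof}
Removing the phase and the signs from $S_\od^y$ leaves
\begin{equation*}
 S_+=O^0[(t^++t^-)/L]+aL^{-1}R\prec\big(1+a\,\Omega^{-(3+\eps)/2}a^*\big)\,Q\,\zeta^{\eps-1},
\end{equation*}
where we used $t^\pm\lesssim\zeta^{-1}$ and~\eqref{eq:R}. The first factor on the right is bounded, by Lemma~\ref{lem:a} with $s=(3+\eps)/4$. So Lemma~\ref{lem:Q} shows that $S_+$, and with it $S_\od^0$, is bounded from $\hilb_\eps$ to $\hilb$.

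For the symmetry, expand $aL^{-1}(T_\ud\mp O)L^{-1}a^*$ in normal order. Call a term \emph{closed} if every annihilation operator in it is contracted with a creation operator of the same $x$-particle; here $O_2$ counts as a contraction between different particles. There are exactly two closed patterns. In one, $a$ is contracted with $a^*$ across $T_\ud$. In the other, $a$ and $a^*$ are contracted with the two operators in $O_1$. They are the contributions of $t^+$ and $t^-$ to the diagonal part. Hence $S_\od^0$ (upper sign) and $S_+$ (lower sign) are the sums of all terms that are not closed. Taking adjoints reverses the product and reproduces it, so it permutes the terms, and it takes closed terms to closed terms. The kernels of $S_\od^0$ and $S_+$ are therefore symmetric.

By Fubini's theorem, $S_\od^0$ is symmetric on $\hilb_\eps$. By duality, $S_+$ is also bounded from $\hilb$ to $\hilb_{-\eps}$, and~(C) gives the continuity.
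\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:S}]
It remains to analyse the multiplier $S_\ud^y$. At fixed $\xi$, put
\begin{equation*}
 g_\mu(k)=\frac{t_{\mu k}}{(2\pi)^3L_{\mu k}}-\frac{\gamma_m}{4\pi|k|^3}\mathbf 1_{|k|>\zeta}.
\end{equation*}
For $|k|\leq\zeta$ we have $|g_\mu|\lesssim\zeta^{-3}$. For $|k|>\zeta$, Lemma~\ref{lem:t} gives $|g_\mu|\lesssim\zeta^{1/2}|k|^{-7/2}$. Hence $\int|g_\mu|\,\ud k\lesssim1$. The subtracted term is radial, with Fourier transform $\gamma_m\int_{\zeta|y|}^\infty r^{-2}\sin r\,\ud r$. Thus
\begin{equation*}
 S_\ud^y+M\gamma_m\log|y|=\sum_\mu\int\ue^{\ui k\cdot y}g_\mu(k)\,\ud k+M\gamma_m\big(h(\zeta|y|)-\log\zeta\big),
\end{equation*}
where $h(x)=\log x+\int_x^\infty r^{-2}\sin r\,\ud r$ is continuous on $[0,\infty)$ and $|h(x)|\lesssim\log(2+x)$. The right-hand side is $\mathcal O(1+\log\zeta)$, uniformly for $|y|\leq1$. As $y\to0$, it converges pointwise to a real multiplier $S_\ud$, and so it converges strongly as an operator from $\hilb$ to $\hilb_{-\eps}$.

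Finally, $L^{-1}ZG\psi\in D(L)$, so $a^yL^{-1}ZG\psi\to-G^*ZG\psi$. By~\eqref{eq:GT} and Lemma~\ref{lem:Sod}, the expansion holds with
\begin{equation*}
 S=S_\ud+S_\od^0-G^*ZG,
\end{equation*}
and each summand has the stated properties. Adding~\eqref{eq:G} yields $BG_T=M$ and $A_TG_T=T+S$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sa}}\label{sect:proof}

By Proposition~\ref{prop:GT}, the operator $H_0=(1-G_T)^*(K+c_0)(1-G_T)$ maps $D(H)$ bijectively to $\hilb$, and its inverse is bounded and positive. So $H_0$ is self-adjoint and positive.

Let $\psi\in D(H)$ and $\phi=(1-G_T)\psi\in D(L)$. Then $\norm{\zeta^2\phi}\lesssim\norm{(K+c_0)\phi}\lesssim\norm{H_0\psi}$. By Propositions~\ref{prop:GT} and~\ref{prop:S}, we have $\psi\in\hilb_{1/4}$ and, for every $\delta>0$,
\begin{equation*}
 \norm{S\psi}\lesssim\norm{\zeta^{1/4}\phi}+\norm{\zeta^{1/4}G_T\psi}\leq\delta\norm{H_0\psi}+C_\delta\norm{\psi}.
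\end{equation*}
By the Kato--Rellich theorem, $H_0+S-c_0$ is self-adjoint on $D(H)$ and bounded from below.

It remains to identify this operator. We have $G_T^*(K+c_0)\phi=-a\phi$. Since $\psi=\phi+G_T\psi$, Proposition~\ref{prop:S} gives $A_T\psi=a\phi+(T+S)\psi$. Therefore
\begin{equation}\label{eq:id}
 (H_0+S-c_0)\psi=(K+c_0)\phi-c_0\psi+(A_T-T)\psi.
\end{equation}
In $\hilb_{-2}$ we have $(K+c_0)\phi=(L+T+c_0)\psi+a^*\psi$, so the right-hand side of~\eqref{eq:id} equals $L\psi+a^*\psi+A_T\psi$. This is the expression in~\eqref{eq:H}.

Any $\chi\in D(K_0)$ satisfies $a\chi=0$, because $a$ is continuous on $D(L)$ and vanishes on smooth functions with compact support away from the sets $\mathscr C^n$. Hence
\begin{equation*}
 \langle(K+c_0)\chi,\psi\rangle=\langle\chi,(K+c_0)\phi\rangle-\langle a\chi,\psi\rangle=\langle\chi,(K+c_0)\phi\rangle.
\end{equation*}
This means that $\psi\in D(K_0^*)$ and $K_0^*\psi=(K+c_0)\phi-c_0\psi$. So the right-hand side of~\eqref{eq:id} also equals $K_0^*\psi+(A_T-T)\psi$, which completes the proof.\qed

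\appendix
\section{A Technical Lemma}

\begin{lem}\label{lem:t}
For $|k|\geq\zeta$,
\begin{equation*}
 \frac{t_{\mu k}}{(2\pi)^3L_{\mu k}}=\frac{\gamma_m}{4\pi|k|^3}+\mathcal O\big(\zeta^{1/2}|k|^{-7/2}\big).
\end{equation*}
\end{lem}
\begin{proof}
Let $\beta_\lambda=\beta$ for $\lambda=\mu$, and $\beta_\lambda=0$ otherwise. Expanding the squares and using $|p_\nu|\lesssim\zeta$, we see that the functions
\begin{equation*}
 \rho L_{\mu k},\qquad \rho(w_\lambda)_{\mu k},\qquad \rho L_{\lambda q,\mu k}
\end{equation*}
equal, respectively,
\begin{equation*}
 k^2,\qquad (1-\beta_\lambda^2)k^2,\qquad k^2+q^2+2\beta_\lambda k\cdot q,
\end{equation*}
up to a relative error $\mathcal O(\zeta/|k|)$, uniformly in $q$. By~\eqref{eq:L} they are comparable to these leading terms, so their inverses and square roots have the same relative error. Also by~\eqref{eq:L},
\begin{equation*}
 \Big|\frac1{L_{\lambda q}}-\frac{\rho}{q^2}\Big|\lesssim\frac{\zeta}{q^2(\zeta+|q|)}\leq\frac{\zeta^{1/2}}{|q|^{5/2}},
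 \qquad\text{and}\qquad\int\frac{\ud q}{|q|^{5/2}(k^2+q^2)}\lesssim|k|^{-3/2}.
\end{equation*}
Up to an error $\mathcal O(\zeta^{1/2}|k|^{-3/2})$, the function $t_{\mu k}$ is thus given by
\begin{equation*}
 \rho^2\sum_\lambda\bigg(\frac{\sqrt{1-\beta_\lambda^2}}{4\pi|k|}-\frac1{(2\pi)^3}\int\frac{\ud q}{q^2(k^2+q^2+2\beta_\lambda k\cdot q)}\bigg).
\end{equation*}
Let $u$ be the cosine of the angle between $k$ and $q$. Combining the contributions of $u$ and $-u$, the integral becomes
\begin{equation*}
 2\pi\int_0^1\!\int_\R\frac{\ud r\,\ud u}{r^2+2\beta_\lambda u|k|r+k^2}=\frac{2\pi^2}{|k|}\int_0^1\frac{\ud u}{\sqrt{1-\beta_\lambda^2u^2}}.
\end{equation*}
The summands with $\lambda\neq\mu$ therefore vanish, and the one with $\lambda=\mu$ gives
\begin{equation*}
 t_{\mu k}=\frac{\rho^2}{4\pi|k|}\Big(\sqrt{1-\beta^2}-\frac{\arcsin\beta}{\beta}\Big)+\mathcal O\big(\zeta^{1/2}|k|^{-3/2}\big).
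\end{equation*}
Multiplying by $(2\pi)^{-3}L_{\mu k}^{-1}=(2\pi)^{-3}\rho k^{-2}(1+\mathcal O(\zeta/|k|))$ proves the claim.
\end{proof}

\end{document}
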